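\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the projective center point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the projective center point theorem of Karasev and Matschke from the
theorems of Helly and Kakutani, by letting every point of projective space act on
a ball of matrices. One argument covers finite sets and arbitrary measures, with
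no perturbation and no passage to a limit.

The same rank one matrices reduce the projective Tverberg theorem and its
transversal version to the computation of one Euler class.
\end{abstract}

\maketitle

\section{Introduction}

The center point theorem of Neumann~\cite{neu} and Rado~\cite{rado} assigns to any
$n$ points of $\RR^d$ a point that lies in no closed half-space holding fewer than
$n/(d+1)$ of them. It has a companion for $n$ hyperplanes, conjectured by Rousseeuw
and Hubert: there is a point from which every ray meets, or is parallel to, at least
$n/(d+1)$ of the hyperplanes. Proofs were given by Amenta, Bern, Eppstein, and
Teng~\cite{abet}, Mizera~\cite{miz}, Karasev~\cite{kar2008}, and Schnider and
Sober\'on~\cite{ss}.

Karasev and Matschke~\cite{km} showed that these two results are the extreme cases,
$v=d-1$ and $v=0$, of a theorem about a $v$-dimensional subspace of $\RP^d$. The
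constant in their theorem had been predicted by Bern and
Eppstein~\cite[Conjecture~1]{be} in the language of multivariate regression depth.

\begin{definition}
\label{def-parts}
Let $H_1,H_2\subset\RP^d$ be the hyperplanes given by nonzero linear forms $f$
and~$g$. The closed sets $\{fg\ge 0\}$ and $\{fg\le 0\}$ are the two \emph{parts}
determined by $H_1$ and~$H_2$. For $H_1=H_2$ the parts are thus this hyperplane and
all of $\RP^d$, in agreement with~\cite{km}.
\end{definition}

\begin{theorem}[Projective center point theorem {\cite[Theorem~1.2]{km}}]
\label{thm-cpt}
Let $0\le v<d$ and $D=(v+1)(d-v)$. Given a $v$-dimensional projective subspace
$V\subset\RP^d$ and a set $X\subset \RP^d$ of $n$ points, one can find a projective
subspace $W$ of dimension $d-v-1$ with the following property: for all hyperplanes
$H_1\supseteq V$ and $H_2\supseteq W$, both parts contain at least
\[
r=\left\lceil \frac{n}{D+1}\right\rceil
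\]
points of $X$. If every hyperplane through $V$ contains fewer than $r$ points of
$X$, then moreover $V\cap W=\emptyset$.
\end{theorem}

We prove the version for measures first and obtain Theorem~\ref{thm-cpt} as a
special case.

\begin{theorem}[Version for measures {\cite[Theorem~1.3]{km}}]
\label{thm-mes}
Let $V$ and $D$ be as above and let $\mu$ be a Borel probability measure on $\RP^d$.
Then some projective subspace $W$ of dimension $d-v-1$ has the following property:
for all hyperplanes $H_1\supseteq V$ and $H_2\supseteq W$, both parts have measure
at least $1/(D+1)$.
\end{theorem}

The proof in~\cite{km} dualizes the statement and maps a simplex to a Schubert cell
by means of $\varepsilon$-regularized quadratic forms. It then applies the
topological center point theorem of~\cite{kar2012}, which rests on the cohomological
$\ZZ_2$-index or on the topological Tverberg theorem. Finally it lets
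$\varepsilon\to0$ and examines the possibly degenerate limit. None of these steps
occurs below.

Our starting point is the older idea of looking for a point that is a center point
of its own images. For $v=0$ it appears in~\cite{abet}, where the data are smoothed
so that Brouwer's theorem applies. Mizera~\cite{miz} takes center points of the
gradients of regression losses and uses degree theory for set-valued vector fields;
the rank one matrices below are a variant of his gradients. A related fixed point
result in voting theory is due to Greenberg~\cite{green}. Closest to our argument is
Karasev's treatment of $v=0$ in~\cite{kar2008}. It contains Lemma~\ref{lem-fix} for
finitely many maps (Section~8 of the arXiv version), and applies it to the orthogonal
projections onto the given hyperplanes. The convex body stable under these
projections is supplied by a theorem of Aharoni, Duchet, and Wajnryb~\cite{adw}, and
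measures need a separate argument.

The main labor in the fixed point proofs is to keep the solution from escaping to
infinity. Our contribution is formula~\eqref{eq-T}, which makes this automatic. It
gives self-maps of one explicit convex body, which serves for all data, and it works
for every~$v$.

Section~\ref{sec-cpt} contains the whole proof of Theorems~\ref{thm-cpt}
and~\ref{thm-mes}. As a supplement, Sections~\ref{sec-tv} and~\ref{sec-trans} reprove
the projective Tverberg theorem of~\cite{km} and its transversal extension; there we
use standard facts about Euler classes. We do not treat the colorful variants or the
theorems of~\cite{km} in which $V$ is allowed to move.

\vspace*{3mm}
\noindent{\bf Open problems.}
For $v=d-1$, Theorem~\ref{thm-cpt} follows from Helly's theorem alone. We do not know
whether a fixed point theorem can be avoided for general~$v$. Nor do we know whether
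the prime power hypothesis of Theorem~\ref{thm-tv} can be dropped for general~$v$;
see~\cite{ss} for $v=0$.

\section{Proof of the projective center point theorem}
\label{sec-cpt}

We use two classical theorems. By Helly's theorem, a family of compact convex sets in
$\RR^D$ has a common point if every $D+1$ of its members do. Kakutani's
theorem~\cite{kak} concerns a nonempty compact convex set $K\subset\RR^D$ and nonempty
convex sets $C(Z)\subseteq K$, one for each $Z\in K$. It says that if the graph
$\{(Z,A): A\in C(Z)\}$ is closed, then $Z\in C(Z)$ for some~$Z$.

\begin{lemma}
\label{lem-fix}
Let $K\subset\RR^D$ be nonempty, compact, and convex, let $T\colon\RP^d\times K\to K$
be continuous, and let $\mu$ be a Borel probability measure on $\RP^d$. Then there is
a point $Z\in K$ such that every closed half-space $H^+\ni Z$ satisfies
\[
\mu\{x: T(x,Z)\in H^+\}\ge \frac1{D+1}.
\]
\end{lemma}

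\begin{proof}
Call a compact set $S\subseteq\RP^d$ \emph{heavy} if $\mu(S)>D/(D+1)$, and put
\[
C(Z)=\bigcap_{S\text{ heavy}}\conv T(S,Z)\subseteq K .
\]
Any $D+1$ heavy sets share a point, so the convex set $C(Z)$ is nonempty by Helly's
theorem. The graph of $C$ is closed. Indeed, for each $S$ the set
$\{(Z,A):A\in\conv T(S,Z)\}$ is, by Carath\'eodory's theorem, a continuous image of
the compact space $K\times S^{D+1}\times\Delta^D$, where $\Delta^D$ is the standard
simplex. Kakutani's theorem now gives a point $Z\in C(Z)$.

If the inequality failed for some $H^+\ni Z$, the open set $\{x:T(x,Z)\notin H^+\}$
would have measure greater than $D/(D+1)$ and would therefore contain a heavy
set~$S$. Then $\conv T(S,Z)$ would miss $H^+$, although both contain~$Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mes}]
Put $k=v+1$ and $q=d-v$, so that $k+q=d+1$ and $kq=D$. Represent the points of
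$\RP^d$ by unit column vectors $x\in\RR^{d+1}$, up to sign. Let $b(x)\in\RR^q$ consist
of the last $q$ coordinates of $x$; we may assume that $V=\{b(x)=0\}$.

Let $K\subset\RR^{k\times q}=\RR^D$ be the compact convex set of $k\times q$ matrices
of operator norm at most~$1$. For $Z\in K$, the $k\times(d+1)$ matrix
\[
M_Z=\Bigl(\sqrt{I-ZZ\tp}\ \Big|\ Z\Bigr)
\]
depends continuously on $Z$ and has orthonormal rows. Define
\begin{equation}
\label{eq-T}
T(x,Z)=Z-(M_Zx)\,b(x)\tp .
\end{equation}
This matrix does not depend on the sign of $x$, and it consists of the last $q$
columns of $M_Z(I-xx\tp)$. Both $M_Z$ and the orthogonal projection $I-xx\tp$ have
norm at most~$1$, and deleting columns does not increase the norm. Hence
$T(x,Z)\in K$.

Take $Z$ from Lemma~\ref{lem-fix} and let $W=\{M_Zx=0\}$. Since $M_Z$ has rank $k$,
the projective dimension of $W$ is $d-v-1$. Hyperplanes $H_1\supseteq V$ and
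$H_2\supseteq W$ are given by forms $f(x)=u\tp b(x)$ and $g(x)=y\tp M_Zx$ with nonzero
$u\in\RR^q$ and $y\in\RR^k$, and
\begin{equation}
\label{eq-fg}
f(x)\,g(x)=y\tp\bigl(Z-T(x,Z)\bigr)u .
\end{equation}
So the two parts consist of those $x$ for which $T(x,Z)$ lies in one or the other
closed half-space bounded by the hyperplane $\{A: y\tp Au=y\tp Zu\}$ of $\RR^D$. This
hyperplane passes through $Z$, so each part has measure at least $1/(D+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cpt}]
Apply Theorem~\ref{thm-mes} to the uniform measure on $X$. Each part then contains at
least $n/(D+1)$ points, hence at least $r$. If $V$ and $W$ meet, then they lie in a
common hyperplane $H$, because their dimensions add up to $d-1$. The choice
$H_1=H_2=H$ shows that $H$ contains at least $r$ points of $X$.
\end{proof}

\begin{remark}
The completion of $Z$ to $M_Z$ is the one used in Halmos's unitary
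dilation~\cite{hal}. The subspace $W$ misses $V$ exactly when $I-ZZ\tp$ is
invertible, that is, when $Z$ is an interior point of $K$. The degenerate positions
of $W$, which~\cite{km} reaches by a limit, are therefore already present on the
boundary of~$K$.
\end{remark}

\section{The projective Tverberg theorem}
\label{sec-tv}

\begin{theorem}[{\cite[Theorem~3.1]{km}}]
\label{thm-tv}
Let $V$ and $D$ be as in Theorem~\ref{thm-cpt}, let $r$ be a prime power, and let
$X\subset\RP^d$ have $(D+1)(r-1)+1$ points. Then one can find a projective subspace
$W$ of dimension $d-v-1$ and a partition $X=X_1\sqcup\dots\sqcup X_r$ such that, for
all hyperplanes $H_1\supseteq V$ and $H_2\supseteq W$, every $X_i$ meets both parts.
\end{theorem}

The next lemma takes the place of Lemma~\ref{lem-fix}, and it also covers the needs
of Section~\ref{sec-trans}. Its proof follows the usual Euler class method for
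Tverberg type theorems, see~\cite{vol,sar} and, for families, \cite{kar2007,bmz,sas}.
Cohomology is taken with coefficients in $\FF_p$. For Thom and Euler classes we refer
to~\cite{ms}, and for joins to~\cite{mat}.

\begin{lemma}
\label{lem-euler}
Let $r_1,\dots,r_m$ be powers of a prime $p$, and let $X^1,\dots,X^m$ be disjoint
index sets with $|X^j|=(D+1)(r_j-1)+1$. Let $\xi$ be a vector bundle of rank $D$,
oriented if $p$ is odd, over a compact connected manifold $B$ of dimension $mD$. Let
a continuous section $s_x$ of $\xi$ be given for every index~$x$. Assume one of the
following:
\begin{enumerate}
\item[(a)] $m=1$, $B\subset\RR^D$ is a ball centered at the origin, $\xi=B\times\RR^D$,
and $\langle s_x(\beta),\beta\rangle>0$ for all $x$ and all $\beta\in\partial B$;
\item[(b)] $\partial B=\emptyset$ and $e(\xi)^m\ne0$.
\end{enumerate}
Then there are $\beta\in B$ and partitions $X^j=X^j_1\sqcup\dots\sqcup X^j_{r_j}$ with
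$0\in\conv\{s_x(\beta):x\in X^j_i\}$ for all $i$ and~$j$.
\end{lemma}

\begin{proof}
Let $G_j$ be the elementary abelian group of order $r_j$, and let $E_j$ be the join of
$|X^j|$ copies of $G_j$. A point of $E_j$ is an array $(t_{x,h})_{x\in X^j,\,h\in G_j}$
of nonnegative numbers with sum $1$ and with at most one nonzero entry for each~$x$.
This is a free $G_j$-complex, and it is $(N_j-1)$-connected for $N_j=(D+1)(r_j-1)$.
Put $Y=\prod_j E_j/G_j$. Let $R_j$ denote the representation $\RR^{G_j}$ modulo the
constants, as well as the associated bundle, which is orientable when $p$ is odd.

For $\beta\in B$ and $t\in E_j$ set
\[
c^j_h=\sum_{x\in X^j}t_{x,h}\,\bigl(s_x(\beta),1\bigr)\in\xi_\beta\oplus\RR
\qquad(h\in G_j).
\]
We obtain two sections over $B\times Y$. The first, $\sigma$, is the section of
$\xi^{\oplus m}$ whose $j$th component is the $\xi$-part of $\sum_h c^j_h$. The
second, $\tau$, is the section of $\eta=\bigoplus_j(\xi\oplus\RR)\otimes R_j$ whose
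$j$th component is $(c^j_h)_h$ modulo the constants. At a common zero of $\sigma$ and
$\tau$ we have $c^j_h=(0,1/r_j)$ for all $j$ and~$h$. The disjoint sets
$\{x\in X^j:t_{x,h}>0\}$ then give the required partitions, once the unused indices
are distributed arbitrarily.

It remains to find a common zero. The section $\sigma$ does not vanish on
$\partial B\times Y$, and it pulls the Thom class back to $\omega\times1$ with
$0\neq\omega\in H^{mD}(B,\partial B)$. In case (b), $\omega=e(\xi)^m$. In case (a),
$\omega$ is a generator, since the linear homotopy from $\sigma$ to the section
$\beta$ has no zeros on $\partial B\times Y$. If there were no common zero, the
multiplicativity of Thom classes would give $(\omega\times1)\smile e(\eta)=0$. As
$\omega$ has top degree and $B$ is connected, the K\"unneth formula shows that this
product equals $\omega\times\theta$, where
\[
\theta=e(\eta)|_{\{\beta\}\times Y}=\pm\, e(R_1)^{D+1}\times\dots\times e(R_m)^{D+1}.
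\]

So it suffices to check that $e(R_j)^{D+1}\neq0$ in $H^{N_j}(E_j/G_j)$. The ring
$H^*(BG_j)$ contains a polynomial ring, generated in degree $1$ if $p=2$ and in degree
$2$ otherwise, and the Euler class of every nontrivial irreducible real representation
is a nonzero linear form in it. Since $R_j$ is a sum of such representations,
$e(R_j)^{D+1}\ne0$ in $H^{N_j}(BG_j)$. This group injects into $H^{N_j}(E_j/G_j)$
because $E_j$ is $(N_j-1)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tv}]
Keep the notation of Section~\ref{sec-cpt}. Let $B\subset\RR^D$ be a Euclidean ball
about the origin with $K$ in its interior, let $\pi\colon B\to K$ be the nearest point
map, and put $s_x(Z)=Z-T(x,\pi(Z))$. Condition (a) holds since $T$ takes values
in~$K$. Lemma~\ref{lem-euler} gives a partition and a matrix $Z$ with
$Z\in\conv T(X_i,\pi(Z))$ for all~$i$. In particular $Z\in K$ and $\pi(Z)=Z$. Let
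$W=\{M_Zx=0\}$. By~\eqref{eq-fg}, some convex combination of the values of $fg$ on
$X_i$ is zero, so $X_i$ meets both parts.
\end{proof}

\section{The transversal projective Tverberg theorem}
\label{sec-trans}

\begin{theorem}[{\cite[Theorem~4.1]{km}}]
\label{thm-trans}
Let $0\le v<d$ and $m\ge1$ satisfy $w:=m(d-v)-1<d$, and put $D=(d-v)(d-w)$. Let
$r_1,\dots,r_m$ be powers of a prime $p$, where $m=1$, or $p=2$, or $d-w$ is even. Let
$V\subset\RP^d$ be a $v$-dimensional projective subspace, and let
$X^1,\dots,X^m\subset\RP^d$ satisfy $|X^j|=(D+1)(r_j-1)+1$.

Then one can find a $w$-dimensional projective subspace $W$ and partitions
$X^j=X^j_1\sqcup\dots\sqcup X^j_{r_j}$ such that, for all hyperplanes $H_1\supseteq V$
and $H_2\supseteq W$, every $X^j_i$ meets both parts.
\end{theorem}

\begin{proof}
The case $m=1$ is Theorem~\ref{thm-tv}, so assume that $p=2$ or that $k:=d-w$ is even.
Keep $q=d-v$ and $b=(b_1,\dots,b_q)$ as before; now $k+mq=d+1$ and $kq=D$. Let $B$ be
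the Grassmannian of $k$-dimensional subspaces $L\subset\RR^{d+1}$, taken with
orientation if $p$ is odd. It is connected and has dimension $mD$. Write $\gamma$ for
its tautological bundle and $\pi_L$ for the orthogonal projection onto~$L$. For each
$j$ and each $x\in X^j$ define a section of $\xi=\gamma^{\oplus q}$ by
\[
s_x(L)=\bigl(b_1(x)\,\pi_Lx,\ \dots,\ b_q(x)\,\pi_Lx\bigr).
\]

Condition (b) reads $e(\gamma^{\oplus mq})\ne0$. This is known
(see~\cite[Lemma~8]{kar2007}), and here is a direct check. For the standard basis
$e_1,\dots,e_{d+1}$, the section $\varphi(L)=(\pi_Le_{k+1},\dots,\pi_Le_{d+1})$
vanishes only at the span of $e_1,\dots,e_k$. The zero is transversal, since the
derivative there sends a tangent vector $A\in\mathrm{Hom}(L,L^\perp)$ to $A\tp$. This
settles $p=2$. For odd $p$ there are two zeros, one for each orientation. The rotation
$\diag(-1,1,\dots,1,-1)$ exchanges them and preserves the orientations of $B$
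and~$\gamma$. It changes $\varphi$ only by negating the last component, which
multiplies the index of a zero by $(-1)^k=1$. So the two indices agree, and the Euler
number is $\pm2\not\equiv0\pmod p$.

Take $L$ and the partitions from Lemma~\ref{lem-euler}, and let $W$ be the
projectivization of $L^\perp$; its dimension is $mq-1=w$. Hyperplanes through $V$ and
$W$ are given by $f(x)=u\tp b(x)$ and $g(x)=\langle y,\pi_Lx\rangle$ with $y\in L$.
Thus $f(x)g(x)$ is a fixed linear function of $s_x(L)$. Some convex combination of its
values on $X^j_i$ is therefore zero, and $X^j_i$ meets both parts.
\end{proof}

\end{document}
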